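\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A dichotomy for $SU$-rank 1 types in supersimple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\def\proof{\noindent\textbf{Proof:} }
\def\qed{\hfill$\Box$\medskip}
\def\CC{{\cal C}}
\newcommand{\ind}{\mathop{\smile\hskip-0.9em^{|}\ }\nolimits}

\begin{document}
\maketitle

\begin{abstract}
We extend Buechler's dichotomy to all $SU$-rank 1 types in supersimple theories. Such a type is either 1-based or contains a $D$-rank 1 formula $\theta$ all of whose realizations are algebraic, via a single formula $\chi$, over realizations of the type. For a strong type, the same $\chi$ makes every realization of $\theta$ algebraic over any given infinite type-definable subset of $\theta$. Compared with Shami's dichotomy for $D$-rank 1 types, the hypothesis is weaker and the conclusion is stronger. We also show that every non-trivial $SU$-rank 1 type in a supersimple theory has $D$-rank 1. Both results hold in any simple theory, provided some non-algebraic extension of the type has ordinal $D$-rank.
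\end{abstract}

\section{Introduction}

Buechler's dichotomy [B] from 1985 asserts that, in a stable theory, a minimal type of $D$-rank 1 which is not 1-based must have Morley rank 1. Two years later he showed [B1] that in a superstable theory every non-trivial type of $U$-rank 1 has $D$-rank 1, so that there the dichotomy covers all types of $U$-rank 1. Shami [S, Theorem 3.8] carried the first of these results over to simple theories. He proved that if $p\in S(\emptyset)$ has $D$-rank 1 and is not 1-based, then some non-forking extension of $p$ contains a formula $\theta$ whose non-algebraic realizations are algebraic, via a single formula $\chi$, over independent tuples of realizations of $p$.

Our main result, Theorem \ref{main}, improves Shami's theorem in three ways. First, it applies to every $SU$-rank 1 type that has a non-algebraic extension of ordinal $D$-rank, and hence to every $SU$-rank 1 type in a supersimple theory. This assumption is necessary for the conclusion. Second, $\theta$ belongs to $p$ itself; in [S] this is obtained only for minimal $p$. Third, if $p$ is a strong type, then one formula $\chi$ makes all of $\theta^\CC$ algebraic over \emph{every} infinite type-definable subset of $\theta^\CC$, including the subsets that contain no realization of $p$. This property is a substitute for strong minimality, which fails for instance in pseudofinite fields. Its prototype is the fact that in a field of $SU$-rank 1 every element has the form $(y_1-y_2)/(y_3-y_4)$, with the $y_i$ taken from any prescribed infinite definable set. As a corollary we get a dichotomy for all types of finite rank in supersimple theories.

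The first improvement rests on Theorem \ref{nontrivial}, which extends [B1] to simple theories. As in the superstable case, we obtain independence from the maximality of a $D$-rank. The superstable argument also uses definability of types, which is not available here. In its place we use the observation that ``$p^\CC$ is algebraic over $\phi(\CC,e)$ and a small set'' is an open condition on $e$, together with the independence theorem. The other two improvements start from Shami's idea of recovering a point of the plane from a Morley sequence of curves through it.

Other dichotomies that produce a $D$-rank 1 formula appear in [S1], [S, Proposition 3.4] and [S3]. They need no ordinal rank, but they assume a countable language, elimination of hyperimaginaries and a forking topology closed under projections, and their first alternative is essential 1-basedness. They are not comparable with our theorem. The continuity theorem for $SU$-rank in [S2] presupposes a $D$-rank 1 formula, whereas Theorem \ref{nontrivial} produces one.

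Throughout, $T$ is a complete simple theory in a language $L$ of any size, and $\CC=\CC^{eq}$ is its monster model. Parameter sets and models are small. ``Definable'' allows parameters, and we often identify a formula with the set it defines.

\section{Preliminaries}

We refer to [W] for forking, canonical bases, the Lascar inequalities and analyzability. We write $Cb(a/C)$ for the canonical base of $Lstp(a/C)$. It lies in $bdd(C)$ and in the definable closure of any Morley sequence of $Lstp(a/C)$. This section collects what we need on rank 1 sets and on amalgamation.

\subsection{Sets of rank 1}

A formula $\chi(x,\bar z)$ is \emph{algebraic in $x$} if $\models\forall\bar z\,\exists^{\leq k}x\,\chi(x,\bar z)$ for some $k<\omega$. Every relation $a\in acl(B\bar c)$ is witnessed by such a formula over $B$. Hence $x\notin acl(B\bar z)$ is a type-definable condition on $x\bar z$.

On the elements of $SU$-rank at most 1 over $A$, algebraic closure over any $B\supseteq A$ is a pregeometry, whose dimension $\dim(\bar c/B)$ equals $SU(\bar c/B)$. A tuple of such elements is \emph{$B$-independent} if no entry is algebraic over $B$ and the other entries. We omit $B$ when it is empty.

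\begin{definition}\em
A \emph{circuit} over $A$ is a finite tuple of at least three elements of $SU$-rank 1 over $A$ which is not $A$-independent, but all of whose proper subtuples are. A \emph{triangle} is a circuit of length 3. A type $p\in S(A)$ of $SU$-rank 1 is \emph{non-trivial} if some circuit over $A$ consists of realizations of $p$. We call $p$ \emph{ranked} if some non-algebraic complete extension of $p$ has ordinal $D$-rank.
\end{definition}

Recall that for a $B$-definable set $X$ we have $D(X)\geq\alpha+1$ iff some definable $Y\subseteq X$ with $D(Y)\geq\alpha$ divides over $B$. This does not depend on the choice of $B$. The $D$-rank of a type is the least $D$-rank of a formula in it. In a supersimple theory all $D$-ranks are ordinals, so every $SU$-rank 1 type is ranked. An infinite $B$-definable set has $D$-rank 1 iff all its elements have $SU$-rank at most 1 over $B$; such a set is called \emph{weakly minimal}.

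The next lemma is standard.

\begin{lemma}\label{monotone}
If $a\in acl(Bb)$ then $D(a/B)\leq D(b/B)$.
\end{lemma}

\proof Let $Y\in tp(b/B)$, and let $\chi(x,y)\in tp(ab/B)$ imply $y\in Y$ and have at most $k$ solutions $x$ for each $y$. For a definable subset $Z$ of $\exists y\,\chi(x,y)$, put $Z^*=\{y\mid\exists x\in Z\ \chi(x,y)\}\subseteq Y$. If a family $(Z_i)$ is $m$-inconsistent, then $(Z_i^*)$ is $km$-inconsistent. So if $Z$ divides over some $C\supseteq B$, then so does $Z^*$. By induction on $\alpha$, $D(Z)\geq\alpha$ implies $D(Z^*)\geq\alpha$. Hence $D(a/B)\leq D(Y)$.\qed

\begin{definition}\em
A weakly minimal set $X$ is \emph{geometric} if for every $\phi(x,z)\in L$ the finite sets of the form $X\cap\phi(\CC,e)$ have bounded size.
\end{definition}

By a version of an unpublished lemma of Hrushovski (see [S2, Section 2]), every weakly minimal set is geometric. We do not rely on this, since our argument gives the bound directly.

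Geometric sets in a given sort are closed under finite unions, under adding finitely many points and under passing to infinite definable subsets. Suppose $X$ is geometric and $B$-definable, and $\phi(\bar x,z)\in L(B)$ implies $\bar x\in X^n$. Let $\dim\phi(\CC,e)$ be the maximum of $\dim(\bar c/Be)$ over all $\bar c\in\phi(\CC,e)$. It does not change when $B$ is enlarged. As usual, iterating the quantifier $\exists^\infty$ shows that $\dim\phi(\CC,e)\geq k$ is a $B$-definable condition on $e$.

The following dimension count is close to the one in [S2, Lemma 4.3].

\begin{lemma}\label{transfer}
Let $X$ be geometric and $B$-definable. If $a\in acl(B\cup X)$ and $SU(a/B)=1$, then $tp(a/B)$ contains a geometric set.
\end{lemma}

\proof Choose a $B$-independent $\bar c\in X^n$ with $a\in acl(B\bar c)$. Then $\dim(\bar c/Ba)=n-1$. So there is $\chi(x,\bar z)\in tp(a\bar c/B)$ that implies $\bar z\in X^n$ and is algebraic in $x$ and in one of the $z_i$. The set $Z=\{u\mid\dim\chi(u,\CC)=n-1\}$ is $B$-definable and contains $a$.

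Given $C\supseteq B$ and $u\in Z$, choose $\bar c'\in\chi(u,\CC)$ with $\dim(\bar c'/Cu)=n-1$. Then
$$n\geq\dim(\bar c'/C)=SU(u/C)+n-1.$$
Thus $Z$ is weakly minimal, and a $C$-definable $Z'\subseteq Z$ is infinite iff $\bigcup_{u\in Z'}\chi(u,\CC)$ has dimension $n$. The latter condition is definable in families, so $Z$ is geometric by compactness.\qed

\subsection{Amalgamation}

We write $\equiv^{Ls}_A$ for equality of Lascar strong types over $A$. Over a model this is equality of types.

\begin{fact}\label{IT}{\em [KP]}
Suppose $b\ind_A c$, $d_1\equiv^{Ls}_A d_2$, $d_1\ind_A b$ and $d_2\ind_A c$, where the tuples may be infinite. Then there is $d\ind_A bc$ with $d\equiv^{Ls}_{Ab}d_1$ and $d\equiv^{Ls}_{Ac}d_2$.
\end{fact}

We use the independence theorem in the following two forms.

\begin{lemma}\label{amalg}
1) Suppose $a\ind_A b$, $u\equiv_A a$, $v\equiv_A^{Ls}u$ and $u\ind_A v$. Then there is $d\ind_A uv$ with $ud\equiv_A vd\equiv_A ab$.

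\noindent 2) Let $c_1,\dots,c_n$ be forking-independent over $A$ and let $B\supseteq A$. Suppose $c_i'\equiv_A^{Ls}c_i$ and $c_i'\ind_A B$ for each $i$. Then there is $\bar c''\equiv_A\bar c$ with $\bar c''\ind_A B$ and $c_i''\equiv_B c_i'$ for each $i$.
\end{lemma}

\proof 1) Take $d_1$ with $ud_1\equiv_A ab$. Let $d_2$ be its image under a Lascar strong automorphism over $A$ sending $u$ to $v$, and apply Fact \ref{IT}.

2) Choose $B_i$ with $c_iB_i\equiv_A^{Ls}c_i'B$. Repeated use of Fact \ref{IT} gives $B'\ind_A\bar c$ with $B'\equiv_{Ac_i}B_i$ for all $i$. Now apply an automorphism over $A$ sending $B'$ to $B$.\qed

\begin{fact}\label{bpw}{\em [BPW]}
A supersimple theory eliminates hyperimaginaries. In particular, its strong types are Lascar strong types.
\end{fact}

\begin{remark}\label{strong}\em
If $X$ is weakly minimal and $\emptyset$-definable, then every strong type over $\emptyset$ containing $X$ is a Lascar strong type. Indeed, the structure induced on $X$ by the $\emptyset$-definable relations has $D$-rank 1, so it is supersimple. The restriction of $\equiv^{Ls}$ to $X$ is a bounded $\emptyset$-type-definable equivalence relation of that structure. Elements of $X$ with the same strong type in $\CC$ have the same strong type in the induced structure, so they are equivalent by Fact \ref{bpw}.
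\end{remark}

\section{Non-trivial types of $SU$-rank 1}

In this section we extend the theorem of [B1] to simple theories.

\begin{theorem}\label{nontrivial}
Let $p\in S(A)$ be a non-trivial ranked type of $SU$-rank 1. Then $p$ contains a geometric set. In particular, every non-trivial $SU$-rank 1 type in a supersimple theory has $D$-rank 1.
\end{theorem}

We begin with a variant of the usual passage from almost internality to generation (compare [W, Proposition 3.4.9]). What matters below is that the extensions $r_i$ are arbitrary.

\begin{lemma}\label{circuit}
Let $(a,b,c_1,\dots,c_n)$ be a circuit over $A$ and let $N\supseteq A$ be a model. For each $i$, let $r_i\in S(N)$ be a non-algebraic type realized by some $c'_i\equiv^{Ls}_Ac_i$. Then there is a small set $B$ such that every $u\equiv_A^{Ls}a$ lies in $acl(B\cup r_1^\CC\cup\dots\cup r_n^\CC)$.
\end{lemma}

\proof Let $s\in S(N)$ be a non-algebraic type realized in $Lstp(a/A)$. Apply Lemma \ref{amalg}(2) to $a\bar c$. We get a copy $(a_s,b_s,\bar c_s)$ of the circuit, independent from $N$ over $A$, in which $a_s$ realizes $s$ and the $i$-th entry of $\bar c_s$ realizes $r_i$. It is a circuit over $N$, so $a_s\ind_N b_s$.

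Let $u\models s$ with $u\notin acl(Na_s)$. By Lemma \ref{amalg}(1) over $N$, there is $d$ with $a_sd\equiv_N ud\equiv_N a_sb_s$. Hence there are $\bar v,\bar v'\in r_1^\CC\times\dots\times r_n^\CC$ with $d\in acl(Na_s\bar v)$ and $u\in acl(Nd\bar v')$. So we may take for $B$ the union of $N$ and all the $a_s$.\qed

Until the proof of Theorem \ref{nontrivial}, fix a triangle $(a,b,c)$ over a model $M$, and put $q=tp(a/M)$. A \emph{vertex type} is a non-algebraic complete extension of $tp(a/M)$, $tp(b/M)$ or $tp(c/M)$.

\begin{definition}\em
A definable set $Y$ is \emph{large} if $q^\CC\subseteq acl(B\cup Y)$ for some small $B$. A complete type is \emph{large} if all its formulas are large.
\end{definition}

Large sets are infinite, since $q$ is non-algebraic.

\begin{lemma}\label{large}
1) For every $\phi(y,z)\in L(M)$, the set of $e$ such that $\phi(\CC,e)$ is large is a union of $M$-definable sets.

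\noindent 2) Every vertex type is large. If $tp(y/C)$ is large and $y\in acl(Cy')$, then $tp(y'/C)$ is large.

\noindent 3) Let $Y$ be large and definable over $C\supseteq M$, and let $v\in\{a,b,c\}$. Then there are $B\supseteq C$, $y\in Y$ and $v'\equiv_M v$ with $v'\in acl(By)\setminus acl(B)$. For such a $y$, the type $tp(y/C)$ is large.
\end{lemma}

\proof 1) Suppose $\phi(\CC,e)$ is large. By compactness there are $\theta\in q$ and $\chi(x,\bar y,\bar w)\in L$, algebraic in $x$, such that $e$ satisfies
$$\exists\bar w\,\forall x\,\Big[\theta(x)\rightarrow\exists\bar y\,\Big(\chi(x,\bar y,\bar w)\wedge\bigwedge_i\phi(y_i,z)\Big)\Big].$$
This formula is over $M$, and $\phi(\CC,e')$ is large for each of its realizations $e'$.

2) We first note:
\begin{quote}
$(*)$ For every vertex $v$ and every vertex type $r$, there is a small $B$ with $tp(v/M)^\CC\subseteq acl(B\cup r^\CC)$.
\end{quote}
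If $r$ extends the type of another vertex, extend $r$ to a non-algebraic type over a model and use Lemma \ref{circuit} with $A=M$. If $r$ extends $tp(v/M)$, apply the previous case twice, passing through another vertex. Now $(*)$ with $v=a$ shows that vertex types are large.

For the second assertion, let $\chi\in tp(yy'/C)$ be algebraic in its first variable and let $Y'\in tp(y'/C)$. The set $\{t\mid\exists t'\in Y'\,\chi(t,t')\}$ belongs to $tp(y/C)$, so it is large. It is contained in $acl(C\cup Y')$, so $Y'$ is large.

3) By $(*)$ with $r=q$, we have $tp(v/M)^\CC\subseteq acl(B_0\cup Y)$ for some small $B_0\supseteq C$. Take $v'\equiv_M v$ outside $acl(B_0)$, and $y_1,\dots,y_m\in Y$ with $v'\in acl(B_0y_1\dots y_m)$ and $m$ least. Put $B=B_0y_1\dots y_{m-1}$ and $y=y_m$. Since $tp(v'/B)$ is a vertex type, $tp(y/B)$ is large by 2), and so is its restriction to $C$.\qed

\begin{proposition}\label{triangle}
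Suppose that for each vertex $v$, all non-algebraic complete extensions of $tp(v/M)$ have $D$-rank equal to $D(v/M)$, and that this rank is an ordinal. Then $q$ contains a geometric set.
\end{proposition}

\proof For each vertex $v$ choose $X_v\in tp(v/M)$ with $D(X_v)=D(v/M)$.

\begin{claim}\label{free}
If $y\in X_v$, $C\supseteq M$ and $tp(y/C)$ is large, then $y\ind_M C$.
\end{claim}

\proof Otherwise some $Y\in tp(y/C)$ with $Y\subseteq X_v$ divides over $M$, so $D(Y)<D(X_v)$. As $Y$ is large, Lemma \ref{large}(3) gives $B\supseteq C$, $y'\in Y$ and $v'\equiv_M v$ with $v'\in acl(By')\setminus acl(B)$. By the hypothesis and Lemma \ref{monotone},
$$D(X_v)=D(v'/B)\leq D(y'/B)\leq D(Y),$$
a contradiction.\qed

Let $\rho(x,y,z)\in tp(abc/M)$ be algebraic in each of its three variables and imply $y\in X_b$ and $z\in X_c$. Put
$$Y(u,u')=\{d\mid\exists z\,\rho(u,d,z)\wedge\exists z\,\rho(u',d,z)\}.$$
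If $u,u'\models q$ and $u'\notin acl(Mu)$, then by Lemma \ref{amalg}(1) the set $Y(u,u')$ belongs to a non-algebraic extension of $tp(b/M)$, so it is large. By Lemma \ref{large}(1) and compactness, there is $X\in q$ such that
$$Y(u,u')\ \mbox{is large whenever}\ u\in X,\ u'\models q\ \mbox{and}\ u'\notin acl(Mu).$$

\begin{claim}\label{wm}
$X$ is weakly minimal.
\end{claim}

\proof Let $u\in X$, and choose $u'\models q$ outside $acl(Mu)$. By Lemma \ref{large}(3) there is $d\in Y(u,u')$ with $tp(d/Muu')$ large. Choose $e,e'$ with $\rho(u,d,e)$ and $\rho(u',d,e')$. Then $d\in X_b$ and $e,e'\in X_c$.

By Claim \ref{free}, $d\ind_M uu'$. So $tp(u'/Md)$ is a vertex type. Since $u'\in acl(Mde')$, Lemma \ref{large}(2) shows that $tp(e'/Md)$ is large, and hence $e'\ind_M d$. Therefore
$$SU(d/M)=SU(d/Me')\leq SU(u'/Me')\leq1,$$
and in the same way $SU(e'/M)\leq1$.

Next, $tp(d/Mu)$ is large and $d\in acl(Mue)$. So $tp(e/Mu)$ is large, and $e\ind_M u$. Therefore
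$$SU(u/M)=SU(u/Me)\leq SU(d/Me)\leq1,$$
and in the same way $SU(e/M)\leq1$. As $u\in X$ was arbitrary, the claim follows.\qed

\begin{claim}\label{inflarge}
Every infinite definable $Z\subseteq X$ is large.
\end{claim}

\proof Let $Z$ be defined over $C\supseteq M$ and take $u\in Z\setminus acl(C)$. Then $u\ind_M C$ by Claim \ref{wm}. Choose $u',d,e,e'$ as in the proof of that claim, with $u'dee'\ind_{Mu}C$. Then $SU(uu'd/C)=3$ and $SU(ee'/C)\leq2$. The elements $u,u',d$ are interalgebraic over $Cee'$, so none of them lies in $acl(Cee')$. Thus $tp(u'/Cee')$ is a vertex type, and $tp(u/Cee')$ is large by Lemma \ref{large}(2). This type contains $Z$.\qed

By Claim \ref{inflarge} and Lemma \ref{large}(1), for every $\phi(x,z)\in L$ the set of $e$ such that $X\cap\phi(\CC,e)$ is finite is type-definable. By compactness these finite sets have bounded size. So $X$ is geometric.\qed

\noindent\textbf{Proof of Theorem \ref{nontrivial}:} We may assume $A=\emptyset$. Let $(a,b,c_1,\dots,c_n)$ be a circuit of realizations of $p$.

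We will repeatedly enlarge the base as follows. Let $\bar t$ be a circuit over $C$, let $v$ be an entry of $\bar t$, and let $r\in S(C')$ be a non-algebraic extension of $tp(v/C)$. After conjugating $r$ over $C$, we may assume $v\models r$ and $C'\ind_{Cv}\bar t$. Then $\bar t\ind_C C'$, so $\bar t$ is a circuit over $C'$.

Since $p$ is ranked, this gives a set $C$ over which our tuple is a circuit and $D(a/C)<\infty$. Put $c=c_1$. Then $(a,b,c)$ is a triangle over $Cc_2\dots c_n$. Over any larger set $C'$ over which it remains a triangle, the type of each vertex is ranked, since $D(b/C'c)$ and $D(c/C'b)$ are at most $D(a/C)$ by Lemma \ref{monotone}. Enlarge the base three times, passing for each vertex in turn to a non-algebraic extension of least $D$-rank. This minimality is preserved in further non-algebraic extensions. Finally, enlarge the base to a model $M$ independent from the triangle over it. By Proposition \ref{triangle}, $q=tp(a/M)$ contains a geometric set $X$.

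It remains to return to the empty set. Choose automorphisms $f_i$ with $f_i(a)=c_i$, a model $N$ containing all the $f_i(M)$, and non-algebraic extensions $r_i\in S(N)$ of $f_i(q)$. The realizations of $r_i$ lie in $f_i(X)$. They have the same type as $c_i$ over the model $f_i(M)$, hence the same Lascar strong type over $\emptyset$. By Lemma \ref{circuit}, the realizations of $Lstp(a)$ are algebraic over the union of a small set and $\bigcup_if_i(X)$.

The Lascar strong types extending $p$ are conjugate, and there are boundedly many of them. So by compactness $p^\CC\subseteq acl(B\cup X')$ for some small $B$ and some finite union $X'$ of conjugates of $X$. The set $X'$ is geometric, and we may assume it is $B$-definable. By Lemma \ref{transfer}, each non-algebraic extension of $p$ to $B$ contains a geometric set, while each algebraic one contains a finite set. By compactness, some formula of $p$ is covered by finitely many of these sets, and so it is geometric.\qed

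\section{The dichotomy}

In this section we prove the main result. The case $D(p)=1$ of part 1) contains [S, Theorem 3.8].

\begin{theorem}\label{main}
Let $p\in S(A)$ be a type of $SU$-rank 1. Assume that $T$ is supersimple or, more generally, that $p$ is ranked. Then either $p$ is 1-based, or there are a weakly minimal $\theta(x)\in p$ and a formula $\chi(x,\bar z)\in L(A)$, algebraic in $x$, with the following properties.

\noindent 1) Every realization $a$ of $\theta$ satisfies $\chi(a,\bar c)$ for some tuple $\bar c$ of realizations of $p$. If $a\notin acl(A)$, then $\bar c$ can be chosen $A$-independent.

\noindent 2) Suppose $A=acl(A)$, and let $Y\subseteq\theta^\CC$ be any infinite set that is type-definable over some $B\supseteq A$. Then every realization $a$ of $\theta$ satisfies $\chi(a,\bar c)$ for some tuple $\bar c$ from $Y$. If $a\notin acl(B)$, then $\bar c$ can be chosen $B$-independent.
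\end{theorem}

For the preparatory lemmas we work over $\emptyset$. A type $p\in S(\emptyset)$ is \emph{1-based} if $Cb(\bar a/C)\in bdd(\bar a)$ for all tuples $\bar a$ from $p^\CC$ and all $C$.

\begin{definition}\em
A \emph{curve} is a triple $(a,b;C)$, where $a,b$ have $SU$-rank at most 1 over $\emptyset$ and $\dim(ab/C)=1$. Its \emph{index} is $SU(Cb(ab/C))$. It is \emph{non-linear} if its index is at least 2.
\end{definition}

\begin{fact}\label{linear}{\em ([V], [DK]; see [S, Fact 3.11].)}
A type $p\in S(\emptyset)$ of $SU$-rank 1 is 1-based iff there is no non-linear curve $(a,b;C)$ with $a,b\models p$.
\end{fact}

The next lemma records some standard rank computations.

\begin{lemma}\label{curves}
Let $(a,b;C)$ be a curve of index $k$, and let $(a_ib_i\mid i<\omega)$ be a Morley sequence over $C$ that starts with $ab$.

\noindent 1) The index $k$ is finite, and $(a_ib_i\mid i<m)$ is independent iff $m\leq k$. Moreover, $(a_k,b_k;(a_ib_i\mid i<k))$ is a curve of index $k$.

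\noindent 2) If $k\geq2$, then $\dim(ab)=2$ and $a,b\notin acl(C)$.

\noindent 3) Suppose $\dim(ab)=2$ and $C$ is a tuple $\bar c$. Let $(\bar c_i\mid i<\omega)$ be a Morley sequence over $ab$ that starts with $\bar c$. Then $k\geq2$ iff $ab\in acl(\bar c_i\mid i<\omega)$.
\end{lemma}

\proof Let $e=Cb(ab/C)$.

1) The numbers $\delta_i=\dim(a_ib_i/(a_jb_j\mid j<i))$ are non-increasing and lie in $\{1,2\}$. They are not all 2, since $e$ is definable over the sequence and a further term has rank 1 over $e$. Let $l$ be least with $\delta_l=1$, and put $\bar t=(a_ib_i\mid i<l)$. Then $a_lb_l$ has dimension 1 over each of $\bar t$, $C$ and $C\bar t$. Hence $Cb(a_lb_l/\bar t)=e$ and $e\in bdd(\bar t)$. Now $2l=SU(\bar t)=SU(\bar t/e)+SU(e)=l+k$, so $l=k$.

2) By 1), $a_0b_0a_1b_1$ is independent. If $a\in acl(C)$, indiscernibility would give $a_0=a_1$. The same applies to $b$.

3) Here $k\geq1$, and $SU(e/ab)=(k+1)-2=k-1$. Suppose $k=1$. Then $e\in bdd(ab)$, and $\bar c_i\ind_e ab$ for every $i$. As the $\bar c_i$ are independent over $ab$, the whole sequence is independent from $ab$ over $e$. So $ab$ is not algebraic over it.

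Suppose $k\geq2$, and let $f=Cb(\bar c/ab)$. Then $ab\ind_f\bar c$, so $SU(ab/f)=SU(ab/f\bar c)\leq1$. If this rank were 1, we would also have $ab\ind_{\bar c}f$. Then $e\in bdd(f)\subseteq bdd(ab)$, contradicting $SU(e/ab)\geq1$. So $ab\in bdd(f)$, and $f$ is definable over $(\bar c_i\mid i<\omega)$.\qed

\begin{remark}\label{nt}\em
If $(a,b;\bar c)$ is a non-linear curve and $\bar c$ is a finite independent tuple of elements of $SU$-rank 1, then $ab\bar c$ contains a circuit. Indeed, by Lemma \ref{curves}(2), $b$ lies in $acl(a\bar c)$ but not in $acl(a)\cup acl(\bar c)$.
\end{remark}

Now fix an $\emptyset$-definable geometric set $X$.

\begin{definition}\em
Let $\chi(x,z_1,\dots,z_m)\in L$ be algebraic in $x$, and let $Y,Z\subseteq X$ be type-definable over $B$. We write $Y\rhd_\chi Z$ if $Y$ is infinite and every $a\in Z\setminus acl(B)$ satisfies $\chi(a,\bar c)$ for some $B$-independent $\bar c\in Y^m$.
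\end{definition}

This does not depend on $B$. To pass to $B'\supseteq B$, choose the witness independent from $B'$ over $Ba$. To pass back, first move $a$ out of $acl(B')$ by an automorphism over $B$.

\begin{remark}\label{calc}\em
1) \emph{Merging.} Finitely many formulas $\chi_j$ can be replaced by their disjunction, after adding dummy variables. A $B$-independent witness from an infinite $Y$ can be padded by further independent elements of $Y$.

\noindent 2) \emph{Composition.} If $Y\rhd_{\chi_1}Z$ and $Z\rhd_{\chi_2}W$, then $Y\rhd_{\chi_2\circ\chi_1}W$, where
$$(\chi_2\circ\chi_1)(x,\bar z_1,\dots,\bar z_m)=\exists\bar y\,\Big[\chi_2(x,\bar y)\wedge\bigwedge_i\chi_1(y_i,\bar z_i)\Big].$$
Indeed, given a $B$-independent witness $\bar b\in Z^m$, choose successively a witness $\bar c_i$ for $b_i$ that is independent over $B\bar c_{<i}b_{>i}$. By induction $\bar c_{\leq i}b_{>i}$ is $B$-independent, so each choice is possible.

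\noindent 3) \emph{Definability.} Let $Y$ be $B$-definable and let $a\in X\setminus acl(B)$. By additivity of dimension, $a$ has a $B$-independent witness in $Y^m$ iff
$$\dim(\chi(a,\CC)\cap Y^m)\geq m-1.$$
So for definable $Y$ and $Z$, the relation $Y\rhd_\chi Z$ says that $Y$ is infinite and that this inequality holds for all but finitely many $a\in Z$. This is an $\emptyset$-definable condition on the parameters of $Y$ and $Z$.

\noindent 4) \emph{Bases.} Let $\bar a$ be a finite tuple from $X$ and let the subtuple $\bar t$ be a basis of it. Let $\sigma\in tp(\bar a)$ witness that every entry is algebraic over $\bar t$. If a tuple $\bar a'$ from $X$ satisfies $\sigma$ and $\dim(\bar a')=\dim(\bar a)$, then the corresponding subtuple is a basis of $\bar a'$.
\end{remark}

The compactness argument in the next lemma is taken from [S, Claims 3.17 and 3.18]. Here we also let the parameters of the curve vary, and we keep track of a set $Y$ containing them.

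\begin{lemma}\label{deform}
Let $(a,b;\bar c)$ be a non-linear curve, where $a,b\in X$ and $\bar c\in X^n$ is independent. There are $\phi(x,y,\bar z)\in tp(ab\bar c)$ and $\chi\in L$ with the following properties. The formula $\phi$ is algebraic in $x$ and in $y$, and implies that all its variables lie in $X$. The formula $\chi$ is algebraic in $x$. Whenever $\phi(a',b',\bar c')$ holds and $a'\bar c'$ is $B$-independent:

\noindent 1) $(a',b';\bar c')$ is a non-linear curve;

\noindent 2) if $Y\subseteq X$ is type-definable over $B$ and $\bar c'\in Y^n$, then $\chi(a',\bar t)$ holds for some $B$-independent tuple $\bar t$ from $Y$.
\end{lemma}

\proof By Lemma \ref{curves}(2), $a$ and $b$ are interalgebraic over $\bar c$, and $\dim(\bar c/ab)=n-1$. After reordering, write $\bar c=\bar c^-c^+$ with $c^+\in acl(ab\bar c^-)$. Choose $\phi_0\in tp(ab\bar c)$ that is algebraic in each of $x,y,z^+$ and puts all variables in $X$. Let $\Lambda(x,y,(\bar z_i\mid i<\omega))$ be the partial type over $\emptyset$ which says that $\phi_0(x,y,\bar z_0)$ holds, that $(\bar z_i)$ is indiscernible over $xy$, and that $xy\bar z_0^-\bar z_1^-\dots$ is independent. In any realization of $\Lambda$, the sequence $(\bar z_i)$ is Morley over $xy$, and
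$$\dim(xy\bar z_0\dots\bar z_{m-1})=2+m(n-1)\quad\mbox{for all } m.$$

Consider a realization of $\Lambda$ with $xy\bar z_0\equiv ab\bar c$. By Lemma \ref{curves}(3), for some $m$ the tuple $xy\bar z_0\dots\bar z_{m-1}$ has a basis $\bar t$ contained in $\bar z_0\dots\bar z_{m-1}$. Choose $\chi'$, algebraic in $x$, with $\chi'(x,\bar t)$. By Remark \ref{calc}(4), this realization satisfies a formula which, together with $\Lambda$, implies that the subtuple in the positions of $\bar t$ is such a basis and satisfies $\chi'$ with $x$. By compactness there is $\phi\in tp(ab\bar c)$, implying $\phi_0$, such that every realization of $\Lambda\wedge\phi(x,y,\bar z_0)$ satisfies one of finitely many such formulas. Merge the corresponding formulas $\chi'$ into $\chi$.

Now let $a',b',\bar c',B$ be as in the statement. The tuple $a'b'(\bar c')^-$ has length $n+1$ and spans $a'\bar c'$, so it is $B$-independent. Take a Morley sequence $(\bar c'_i)$ over $Ba'b'$ that starts with $\bar c'$. Then $a'b'(\bar c'_i\mid i<\omega)$ realizes $\Lambda\wedge\phi$ and is independent from $B$ over $\emptyset$. So $a'b'$ is algebraic over an independent tuple $\bar t$ of entries of the $\bar c_i'$, and $\chi'(a',\bar t)$ holds for one of the merged formulas. Lemma \ref{curves}(3) gives 1). The tuple $\bar t$ is $B$-independent, and in the situation of 2) all the $\bar c'_i$ lie in $Y^n$. This gives 2).\qed

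The next lemma removes the parameters from the set that is generated.

\begin{lemma}\label{local}
Let $p\in S(\emptyset)$ be a Lascar strong type containing $X$. Let $(a,b;\bar c)$ be a non-linear curve, where $\bar c$ is finite and independent and all entries of $ab\bar c$ realize $p$. Then there are $\psi\in tp(\bar c)$, $\theta\in p$ with $\theta^\CC\subseteq X$, and $\chi\in L$ such that the following holds. If $Y\subseteq X$ is type-definable over $B$ and some $B$-independent tuple from $Y$ satisfies $\psi$, then $Y\rhd_\chi\theta^\CC$.
\end{lemma}

\proof Let $\phi,\chi_0$ be given by Lemma \ref{deform}, and let $Z(\bar z)$ be the set defined by $\exists y\,\phi(x,y,\bar z)$.

We first show that $Z(\bar c)\rhd_{\chi_0}p^\CC$. The set $Z(\bar c)$ is infinite, as it contains $a\notin acl(\bar c)$. Let $a'\models p$ with $a'\notin acl(\bar c)$. Apply Lemma \ref{amalg}(2) to the independent tuple $a\bar c$, with $B=\bar c$, prescribing $tp(a'/\bar c)$ for the first entry and $tp(a/\bar c)$ for all the others. After an automorphism over $\bar c$, we get a tuple $\bar c''$ from $Z(\bar c)$ such that $a'\bar c''\equiv a\bar c$ and $a'\bar c''$ is $\bar c$-independent. Lemma \ref{deform}(2), with $Y=Z(\bar c)$, now gives the required witness for $a'$.

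By Remark \ref{calc}(3) and compactness, $Z(\bar c)\rhd_{\chi_0}\theta^\CC$ for some $\theta\in p$ with $\theta^\CC\subseteq X$. By Remark \ref{calc}(3) again, there is $\psi\in tp(\bar c)$ such that $Z(\bar c')\rhd_{\chi_0}\theta^\CC$ for all $\bar c'\models\psi$.

Let $\bar c'\models\psi$ be a $B$-independent tuple from $Y$. By Lemma \ref{deform}(2), every $a'\in Z(\bar c')\setminus acl(B\bar c')$ has a $B$-independent $\chi_0$-witness from $Y$. Choosing it independent from $\bar c'$ over $Ba'$ makes it $B\bar c'$-independent. Thus $Y\rhd_{\chi_0}Z(\bar c')\rhd_{\chi_0}\theta^\CC$, and we take $\chi=\chi_0\circ\chi_0$.\qed

It remains to show that finitely many formulas $\psi$ suffice for all infinite sets $Y$ near $p$. For this we construct non-linear curves in every such $Y$, all coming from one type-definable family.\medskip

\noindent\textbf{Proof of Theorem \ref{main}:} We may assume $A=\emptyset$. Suppose $p$ is not 1-based. By Fact \ref{linear} and Lemma \ref{curves}(1), there is a non-linear curve $(a,b;\bar c)$ of realizations of $p$, with $\bar c$ independent of some finite length $n$. By Remark \ref{nt}, $p$ is non-trivial. So by Theorem \ref{nontrivial} it contains a geometric set $X$.

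Name the elements of $acl(\emptyset)$ and let $p'$ be the type of $a$ in the enlarged language. The curve is still non-linear, and $p'$ is a Lascar strong type by Remark \ref{strong}. We prove part 2) for $p'$.

Let $\phi$ be given by Lemma \ref{deform} for $(a,b;\bar c)$. Let $K$ be the set of all tuples
$$\xi=\big(\bar w,\bar w',(u_iv_id_i\mid i<\omega)\big)$$
from $X$ such that:
\begin{itemize}
\item $\bar w\bar w'd_0d_1\dots$ is independent;
\item $\phi(u_i,d_i,\bar w)$ and $\phi(v_i,d_i,\bar w')$ hold for all $i$;
\item $(u_iv_id_i\mid i<\omega)$ is indiscernible over $\bar w\bar w'$.
\end{itemize}
The set $K$ is type-definable over $\emptyset$. For $\xi\in K$, the elements $u_i,v_i,d_i$ are interalgebraic over $\bar w\bar w'$. Hence $(u_iv_i\mid i<\omega)$ is a Morley sequence over $\bar w\bar w'$, and
$$\dim\big(\bar w\bar w'(u_iv_id_i\mid i<k)\big)=2n+k\quad\mbox{for all }k.\eqno(\dagger)$$

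\begin{claim}\label{Knonlinear}
For every $\xi\in K$, the curve $(u_0,v_0;\bar w\bar w')$ is non-linear.
\end{claim}

\proof The tuple $u_0\bar w$ is interalgebraic with $d_0\bar w$, so it is independent. By Lemma \ref{deform}(1), $(u_0,d_0;\bar w)$ is non-linear. Since $(u_id_i)$ is a Morley sequence over $\bar w$, Lemma \ref{curves}(1) shows that $u_0d_0u_1d_1$ is independent. It is algebraic over $\bar wd_0d_1$, which is independent from $\bar w'$. Therefore
$$\dim(u_0v_0u_1v_1/\bar w')=\dim(u_0d_0u_1d_1/\bar w')=4,$$
and Lemma \ref{curves}(1) gives the claim.\qed

\begin{claim}\label{Kexists}
There is $\theta_0\in p'$, with $\theta_0^\CC\subseteq X$, such that for every $B$ and every non-algebraic $r\in S(B)$ containing $\theta_0$, there is $\xi\in K$ with $\xi\ind B$ and $u_i,v_i\models r$ for all $i$.
\end{claim}

\proof Let $\epsilon(x,y)$ be the formula expressing $\dim\phi(x,y,\CC)\geq n-1$. It holds of $ab$. By Lemma \ref{amalg}(1), every independent pair $u,v$ of realizations of $p'$ satisfies
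$$\exists^\infty y\,[\epsilon(u,y)\wedge\epsilon(v,y)].$$
This condition is definable because $X$ is geometric. By compactness it holds for all independent pairs of realizations of some $\theta_0\in p'$ with $\theta_0^\CC\subseteq X$.

Given $r$, take a $B$-independent pair $u,v\models r$, and $d\notin acl(Buv)$ with $\epsilon(u,d)\wedge\epsilon(v,d)$. Choose $\bar w\in\phi(u,d,\CC)$ of dimension at least $n-1$ over $Buvd$. Then choose $\bar w'\in\phi(v,d,\CC)$ of dimension at least $n-1$ over $Buvd\bar w$. We have $\dim(uvd\bar w\bar w'/B)\geq2n+1$ and $u,v\in acl(d\bar w\bar w')$. So $d\bar w\bar w'$ is $B$-independent. A Morley sequence of $tp(uvd/B\bar w\bar w')$ now gives the required $\xi$.\qed

\begin{claim}\label{uniform}
There are $\theta_1\in p'$, with $\theta_1^\CC\subseteq X$, and $\chi_1$ such that $Y\rhd_{\chi_1}\theta_1^\CC$ for every infinite type-definable $Y\subseteq\theta_1^\CC$. Moreover, $p'$ is non-trivial.
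\end{claim}

\proof Let $K'$ be the set of $\xi\in K$ with $u_0,v_0\models p'$. It is non-empty by Claim \ref{Kexists}. Fix $\xi\in K'$. Let $k\geq2$ be the index of the curve in Claim \ref{Knonlinear}, and put $\bar t=(u_iv_i\mid i<k)$. By Lemma \ref{curves}(1), $\bar t$ is independent and $(u_k,v_k;\bar t)$ is a non-linear curve. All its entries realize $p'$, so $p'$ is non-trivial by Remark \ref{nt}.

Let $\psi_\xi,\theta_\xi,\chi_\xi$ be given by Lemma \ref{local} for this curve. Extend $\bar t$ to a basis of the finite tuple in $(\dagger)$. By $(\dagger)$ and Remark \ref{calc}(4), there is $\sigma_\xi\in tp(\xi)$ such that in every member of $K$ satisfying $\sigma_\xi$, the subtuple $(u_iv_i\mid i<k)$ is independent and satisfies $\psi_\xi$.

By compactness there are $\xi_1,\dots,\xi_l\in K'$ and $\eta\in p'$ such that every member of $K$ with $\eta(u_0)\wedge\eta(v_0)$ satisfies some $\sigma_{\xi_j}$. Put $\theta_1=\theta_0\wedge\eta\wedge\bigwedge_j\theta_{\xi_j}$, and merge the $\chi_{\xi_j}$ into $\chi_1$.

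Let $Y\subseteq\theta_1^\CC$ be infinite and type-definable over $B$. Choose a non-algebraic $r\in S(B)$ with $r^\CC\subseteq Y$, and take $\xi$ from Claim \ref{Kexists}. It satisfies some $\sigma_{\xi_j}$. So it has an independent subtuple from $Y$ that satisfies $\psi_{\xi_j}$, and this subtuple is $B$-independent because $\xi\ind B$. By Lemma \ref{local}, $Y\rhd_{\chi_1}\theta_1^\CC$.\qed

We now include the points that are algebraic over $B$. Take a circuit of realizations of $p'$, of length $m+1\geq3$. Let $\rho(x,y_1,\dots,y_m)$ be a formula in its type that is algebraic in each variable and puts all variables in $\theta_1^\CC$. Let $\theta'(x)\in p'$ express $\dim\rho(x,\CC)\geq m-1$, and let $\chi'=\rho\circ\chi_1$. Note that $\theta'$ implies $\theta_1$.

Let $Y\subseteq(\theta')^\CC$ be infinite and type-definable over $B$, and let $a'\models\theta'$. Choose $\bar b\in\rho(a',\CC)$ with $\dim(\bar b/Ba')\geq m-1$. Any $m-1$ entries of $\bar b$ span it over $a'$, so they are $Ba'$-independent. As $m\geq2$, no entry of $\bar b$ lies in $acl(B)$. By Claim \ref{uniform} each entry has a $\chi_1$-witness from $Y$, and together these form a $\chi'$-witness for $a'$. If $a'\notin acl(B)$, then $\dim(\bar b/B)=\dim(a'\bar b/B)=m$, and the witness can be chosen $B$-independent as in Remark \ref{calc}(2).

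This proves 2) for $p'$, with $\theta'$ and $\chi'$. Part 1) for $p'$ is the case $Y=(p')^\CC$. If $A=acl(A)$, then $p'=p$ and we are done. In general, let $\theta$ and $\chi$ be the disjunctions of the finitely many $A$-conjugates of $\theta'$ and of $\chi'$. They are over $A$, the formula $\theta\in p$ is weakly minimal, and $\chi$ is algebraic in $x$. Part 1) follows by conjugating part 1) for $p'$.\qed

\section{Consequences and examples}

In this section we specialize the dichotomy to minimal types, extend it to finite rank, and show that the hypotheses are needed. A type is \emph{minimal} if it has exactly one non-algebraic extension over each superset of its domain. The first corollary contains both Buechler's theorem for superstable theories and the Morley rank assertion of [S, Corollary 3.21].

\begin{corollary}
In a simple theory, a ranked minimal type is either 1-based or has Morley rank 1.
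\end{corollary}

\proof Suppose $p\in S(A)$ is such a type and is not 1-based. Take $\theta,\chi$ from Theorem \ref{main}, and let $k$ bound the number of solutions of $\chi(x,\bar z)$ in $x$. Let $B\supseteq A$. Each $a\in\theta^\CC\setminus acl(B)$ has an $A$-independent witness from $p^\CC$, which becomes $B$-independent if chosen independent from $B$ over $Aa$. By minimality, all such witnesses have the same type over $B$. So at most $k$ non-algebraic types over $B$ contain $\theta$.\qed

For finite rank we need a theorem of Wagner. A related result for superstable theories is in [B2].

\begin{fact}\label{wagner}{\em [W1]}
In a simple theory, a type over $A$ that is analyzable in an $A$-invariant family of 1-based types is 1-based.
\end{fact}

\begin{corollary}
Let $T$ be supersimple and let $q\in S(A)$ have finite $SU$-rank. Then either $q$ is 1-based, or $acl(A\cup q^\CC)$ contains a weakly minimal definable set that is algebraic, via a single formula, over each of its infinite type-definable subsets.
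\end{corollary}

\proof Put $W=acl(A\cup q^\CC)$. Let $\Sigma$ be the $A$-invariant family of all $SU$-rank 1 types $tp(e/B)$ with $e\in W$ and $A\subseteq B=acl(B)\subseteq W$. All realizations of these types lie in $W$. If some member of $\Sigma$ is not 1-based, Theorem \ref{main} gives the required set. Otherwise, by Fact \ref{wagner}, it suffices to show that $q$ is analyzable in $\Sigma$. By [W, Section 3.4], this follows if $tp(a/B)$ is non-orthogonal to a member of $\Sigma$ whenever $a\models q$, $A\subseteq B\subseteq W$ and $a\notin acl(B)$. We run the usual argument inside $W$.

Let $d\in W$ and $m\leq SU(d/B)$. There is $e\in W$ with $SU(d/Be)=m$ and $e\in dcl(Cb(d/Be))$. To see this, take $C\supseteq B$ with $SU(d/C)=m$. By Fact \ref{bpw}, $Cb(d/C)$ is a set of imaginaries. It is definable over a Morley sequence, so it lies in $W$. Let $e$ code a finite part of it over which $Lstp(d/C)$ does not fork.

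Let $n=SU(a/B)$, and choose such an $e$ for $d=a$ and $m=n-1$. Then $e\notin acl(B)$. Applying the same observation to $e$, choose an algebraically closed $B'$ with $B\subseteq B'\subseteq W$ and $SU(e/B')=1$. We may assume $B'\ind_{Be}a$. Then $e\in dcl(Cb(a/B'e))\setminus acl(B')$, so $a$ forks with $e$ over $B'$. Hence $SU(a/B')>n-1$, that is, $a\ind_BB'$. So $tp(a/B)$ is non-orthogonal to $tp(e/B')\in\Sigma$.\qed

\begin{remark}\em
1) Non-triviality is needed in Theorem \ref{nontrivial}. Take disjoint predicates $P_n$ for $n<\omega$, and on each $P_n$ an equivalence relation $E_n$ with infinitely many classes, all infinite. The theory is $\omega$-stable. The type $\{\neg P_n(x)\mid n<\omega\}$ has $SU$-rank 1 and $D$-rank 2.

\noindent 2) The conclusion of Theorem \ref{nontrivial} and the second alternative of Theorem \ref{main} both imply that $p$ is ranked. This is not automatic, even in stable theories. Let $F$ be a saturated separably closed field of characteristic $\ell$ and degree of imperfection 1. Then $\bigcap_nF^{\ell^n}$ is an algebraically closed field of $U$-rank 1 (see [H]), so its generic type is minimal and not 1-based. By compactness, each formula in this type contains all but finitely many points of some $F^{\ell^n}$. That set is in definable bijection with $F$, which is not superstable. So no formula in the type is weakly minimal.

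\noindent 3) The assumption $A=acl(A)$ is needed in Theorem \ref{main}(2). Take an equivalence relation with two classes, each an algebraically closed field of characteristic 0, with no further structure. Let $p$ be the type over $\emptyset$ of a transcendental element. Every $\theta\in p$ meets both classes in infinite sets, and a transcendental element of one class is not algebraic over the other class.
\end{remark}

\end{document}
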